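\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{asser}[theorem]{Assertion}

\numberwithin{equation}{section}

\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\renewcommand{\Cap}{{\rm cap}}
\newcommand{\diam}{{\rm diam}}

\begin{document}

\title[Metastability through occupation times]{Metastability of finite
state Markov chains: a short proof through occupation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta^N_t$, $N\ge 1$, be irreducible, not necessarily reversible,
Markov chains on a fixed finite set, and suppose that any two products
of the same number of jump rates are asymptotically comparable. Landim
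and Xu constructed a hierarchy of time-scales and of valleys such that,
at each level, the label of the valley occupied by the chain converges
to a Markov chain. We give a short, self-contained proof of their
theorem. It rests on one instance of Dynkin's formula, applied first to
a pair of configurations and then to the union of the valleys. No sector
condition, variational principle, tightness argument or martingale
problem is needed.
\end{abstract}

\keywords{Metastability, Markov chains, occupation times, model reduction}

\maketitle

\section{Introduction}

A Markov chain whose jump rates have different orders of magnitude stays
trapped for long periods in certain subsets of its state space, the
valleys. When the chain is observed over longer periods, some valleys
merge and others become irrelevant. For exponentially small rates this
picture goes back to Freidlin and Wentzell \cite{fw}, and it was
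developed by Scoppola and Olivieri \cite{s93, os96}.

Landim and Xu \cite{lx}, extending the work of Beltr\'an and Landim on
reversible dynamics \cite{bl4}, proved a sharp version of it under a
single comparability hypothesis on the rates. They obtained time-scales
$\theta^1_N\ll \theta^2_N\ll\cdots$ and a family of valleys for each of
them, such that:

\begin{itemize}
\item each valley is a union of valleys of the preceding level;

\item in the time-scale $\theta^j_N$, the chain spends a vanishing
fraction of its time outside the valleys of level $j$, and the label of
the valley it occupies converges to a Markov chain;

\item the time needed to reach a new valley is asymptotically
exponential, and the whole of the current valley is explored in the
meantime.
\end{itemize}

The proof in \cite{lx} has two substantial ingredients. The convergence
of the labels is taken from the theory of tunneling of \cite{bl2, bl7}.
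To check the hypotheses of that theory, the generator is decomposed into
cycles, which yields a sector condition. The Dirichlet principle of
\cite{gl14} then compares the capacities with those of a reversible
chain, and these are estimated as in \cite{bl4}.

We replace both ingredients by one computation. Stop the chain at any
stopping time of finite mean, and let $\ell(\eta)$ be the expected time
spent at $\eta$ divided by the stationary weight of $\eta$. Dynkin's
formula for a hitting probability gives
\begin{equation*}
|\ell(\eta)-\ell(\xi)| \;\le\; \frac 1{\Cap(\eta,\xi)}\;,
\end{equation*}
and equality is attained. Hence $1/\Cap$ is a distance, and the triangle
inequality provides the capacity estimate required by the recursion.
Moreover, $\ell$ is almost constant on each valley. The same formula
then shows that, up to a vanishing error, the expected times spent in
the valleys obey the balance equations of the reduced chain. At the exit
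time of a valley, truncated by an exponential clock, these equations
give the exit law. At a long deterministic time, they show that the
transient valleys can be discarded. The first level, treated separately
in \cite{lx}, is the recursive step applied to the partition into
singletons. Beyond textbook facts, we only quote from \cite{l-soft} the
description of the topology in which the theorem is stated.

Several ideas used below are not new. Identities for occupation measures
up to a stopping time are classical \cite{p77, lw95, af}. So is the fact
that $1/\Cap$ is a distance, since it is the commute time
\cite[Chapter 2]{af}. Betz and Le Roux \cite{blr} used the commute time
identity to study escape probabilities and stationary measures of
perturbed chains without variational principles. Lemma \ref{coarse} is a
form, for expectations, of the local ergodicity of \cite{bl2, bl7}. It
is dual to the observation of Landim, Marcondes and Seo \cite{lms} that
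solutions of resolvent equations are almost constant on valleys. From
\cite{lx} we keep, with proofs, three elementary arguments: the removal
of one state at a time in Section \ref{sec-lim}, and Step 2 and the
first estimate of Step 4 in Section \ref{sec-rec}.

Under hypotheses of the same kind, Freidlin and Koralov \cite{fk}
described the distribution of the chain between the critical
time-scales, and Alberici, Gabrielli and Pallotta \cite{agp} computed
the limit of the stationary measure from arborescences. These two works
address questions other than the convergence of the trajectories, while
Bertini, Gabrielli and Landim \cite{bgl} take the theorem of \cite{lx}
as their starting point.

Section \ref{sec-not} contains the statements. The tools are collected
in Sections \ref{sec-occ} and \ref{sec-lim}, and the theorems are proved
in Sections \ref{sec-conv} and \ref{sec-rec}.

\section{Notation and main results}
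\label{sec-not}

The notation follows \cite{lx}. Let $E$ be a finite set with at least
two elements. For $N\ge 1$, let $\eta^N_t=\eta^N(t)$ be an irreducible
continuous-time Markov chain on $E$ with jump rates $R_N(\eta,\xi)$,
holding rates $\lambda_N(\eta)=\sum_{\xi\ne\eta}R_N(\eta,\xi)$,
generator $L_N$ and stationary probability measure $\mu_N$. We write
$\bb P_\eta$ and $\bb E_\eta$ for the chain started at $\eta$. For
$A\subset E$, $H_A$ is the first time $t\ge0$ at which the chain is in
$A$, and $H^+_A$ is the first such time not earlier than the first jump.
The capacity between two disjoint, non-empty sets is
\begin{equation*}
\Cap_N(A,B) \;=\; \sum_{\eta\in A}\mu_N(\eta)\,\lambda_N(\eta)\,
\bb P_\eta[H_B<H^+_A]\;.
\end{equation*}
It is positive by irreducibility. Points are identified with singletons.

For $F\subset E$, $\eta\ne\xi\in F$, and disjoint subsets $A$, $B$ of
$F$, set
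\begin{equation}
\label{trace}
\begin{gathered}
R^F_N(\eta,\xi) \;=\; \lambda_N(\eta)\,
\bb P_\eta\big[\eta^N(H^+_F)=\xi\big]\;, \\
c^F_N(A,B) \;=\; \sum_{\eta\in A}\sum_{\xi\in B}
\mu_N(\eta)\,R^F_N(\eta,\xi)\;.
\end{gathered}
\end{equation}
The numbers $R^F_N(\eta,\xi)$ are the jump rates of the trace on $F$,
the process obtained by deleting the time spent outside $F$. Only
formula \eqref{trace} will be used. Comparing the events involved, we
see that
\begin{equation}
\label{capflow}
\Cap_N(A,F\setminus A) \;=\; c^F_N(A,F\setminus A)\;, \qquad
c^F_N(\eta,\xi)\;\le\;\Cap_N(\eta,\xi)\;.
\end{equation}

By a \emph{partition} we mean a partition
$\{\ms E_1,\dots,\ms E_{\mf n},\Delta\}$ of $E$, independent of $N$, in
which only $\Delta$ is allowed to be empty. The sets $\ms E_x$ are its
valleys. Suppose that $\mf n\ge2$, and let $S=\{1,\dots,\mf n\}$,
$\ms E=\cup_{x\in S}\ms E_x$, $\breve{\ms E}_x=\ms E\setminus\ms E_x$.
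The mean rates between valleys are
\begin{equation*}
r^{\ms E}_N(x,y) \;=\;
\frac{c^{\ms E}_N(\ms E_x,\ms E_y)}{\mu_N(\ms E_x)}\;,
\qquad x\ne y\in S\;.
\end{equation*}

The following conditions concern a partition and a pair of positive
sequences $(\alpha_N,\theta_N)$ such that $\alpha_N\ll\theta_N$, that
is, $\alpha_N/\theta_N\to0$.

\begin{itemize}
\item[\bf (H0)] For $x\in S$ and $\eta\in\ms E_x$, the ratio
$\mu_N(\eta)/\mu_N(\ms E_x)$ has a limit in $(0,1]$.

\item[\bf (H1)] For $x\ne y\in S$, $\theta_N\,r^{\ms E}_N(x,y)$ has a
finite limit $r_{\ms E}(x,y)$, and at least one of these limits is
positive.

\item[\bf (H2)] For $x\in S$ and $\eta\ne\xi\in\ms E_x$,
\begin{equation*}
\liminf_{N\to\infty}\;\alpha_N\,
\frac{\Cap_N(\eta,\xi)}{\mu_N(\ms E_x)}\;>\;0\;.
\end{equation*}

\item[\bf (H3)] For all $t>0$,
\begin{equation*}
\lim_{N\to\infty}\,\max_{\eta\in E}\,\bb E_\eta\Big[\int_0^t
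\mb 1\{\eta^N(v\theta_N)\in\Delta\}\,dv\Big]\;=\;0\;.
\end{equation*}
\end{itemize}

Under (H1), let $X_{\ms E}$ be the Markov chain on $S$ with rates
$r_{\ms E}(x,y)$, and put
$\lambda_{\ms E}(x)=\sum_{y\ne x}r_{\ms E}(x,y)$. Let $\Psi_N$ be the
function equal to $x$ on $\ms E_x$ and to $N$ on $\Delta$.

The short excursions into $\Delta$ call for the soft topology of
\cite{l-soft}. Fix a time interval $[0,t]$. For a step path $w$ with
values in the positive integers, let $(\mf R_m w)(v)$ be the last value
in $\{1,\dots,m\}$ taken by $w$ during $[0,v]$, or $1$ if there is none.
By \cite{l-soft}, such random paths $W_N$ converge in law to $W$ in the
soft topology if and only if, for every $m\ge1$, $\mf R_mW_N$ converges
in law to $\mf R_mW$ in the Skorohod topology. The reader may take this
as the definition. Convergence of processes is always understood on
every interval $[0,t]$.

The first statement gathers Theorem 2.1 and Remarks 2.4 and 2.5 of
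\cite{lx}.

\begin{theorem}
\label{t-conv}
Suppose that {\rm (H1)--(H3)} hold, and let $x\in S$, $\eta\in\ms E_x$.
Under $\bb P_\eta$:
\begin{itemize}
\item[(a)] The process $\Psi_N(\eta^N(\,\cdot\,\theta_N))$ converges in
the soft topology to $X_{\ms E}$ started at $x$. In the same time-scale,
the label of the last valley visited and the label of the trace on
$\ms E$ converge to this chain in the Skorohod topology.

\item[(b)] $H_{\breve{\ms E}_x}/\theta_N$ converges in law to an
exponential variable of rate $\lambda_{\ms E}(x)$, understood as
$+\infty$ if this rate vanishes.

\item[(c)] $\bb P_\eta[H_\xi<H_{\breve{\ms E}_x}]\to1$ for every
$\xi\in\ms E_x$.
\end{itemize}
\end{theorem}

\subsection{The hypothesis on the rates}

The remaining results require the following condition, which is
Assumption 2.6 of \cite{lx}.

\begin{assumption}
\label{hyp}
The set $\bb B$ of pairs $\eta\ne\xi$ with $R_N(\eta,\xi)>0$ is the same
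for all $N$. For all $m\ge1$ and all
$b_1,\dots,b_m,b'_1,\dots,b'_m\in\bb B$, not necessarily distinct,
\begin{equation*}
\frac{R_N(b_1)\cdots R_N(b_m)}{R_N(b'_1)\cdots R_N(b'_m)}
\quad\text{converges in } [0,\infty]\;.
\end{equation*}
\end{assumption}

\subsection{The first level}

To a partition with at least two valleys we attach its \emph{natural
time-scale} $\theta_N$, given by
\begin{equation}
\label{scale}
\frac1{\theta_N} \;=\; \sum_{x\in S}
\frac{\Cap_N(\ms E_x,\breve{\ms E}_x)}{\mu_N(\ms E_x)}
\;=\; \sum_{x\in S}\sum_{y\ne x} r^{\ms E}_N(x,y)\;.
\end{equation}
The two sums agree by \eqref{capflow}.

Let $1/\alpha_N=\sum_{b\in\bb B}R_N(b)$. By Assumption \ref{hyp}, the
rates $\alpha_NR_N(\eta,\xi)$ converge to those of a Markov chain $X_R$
on $E$. Take for $\ms E_1,\dots,\ms E_{\mf n}$ its recurrent classes and
for $\Delta$ its transient states.

\begin{theorem}[{\cite[Theorem 2.7]{lx}}]
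\label{t-first}
Suppose that Assumption \ref{hyp} holds and that $\mf n\ge2$, and let
$\theta_N$ be the natural time-scale of this partition. Then
$\alpha_N\ll\theta_N$, and {\rm (H0)--(H3)} hold for the pair
$(\alpha_N,\theta_N)$.
\end{theorem}

\subsection{The following levels}

Let $\{\ms F_1,\dots,\ms F_{\mf p},\Delta_{\ms F}\}$, $\mf p\ge2$, be
any partition which satisfies (H0)--(H3) for a pair
$(\beta^-_N,\beta_N)$. Let $G_1,\dots,G_{\mf q}$ be the recurrent
classes of the limiting chain $X_{\ms F}$, and $G_*$ its set of
transient states. Define a new partition by
\begin{equation*}
\ms G_a=\bigcup_{x\in G_a}\ms F_x\;,\quad 1\le a\le\mf q\;,\qquad
\Delta_{\ms G}=\Delta_{\ms F}\cup\bigcup_{x\in G_*}\ms F_x\;.
\end{equation*}

\begin{theorem}[{\cite[Theorem 2.12]{lx}}]
\label{t-rec}
Suppose that Assumption \ref{hyp} holds and that $\mf q\ge2$, and let
$\beta^+_N$ be the natural time-scale of
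$\{\ms G_1,\dots,\ms G_{\mf q},\Delta_{\ms G}\}$. Then
$\beta_N\ll\beta^+_N$, and this partition satisfies {\rm (H0)--(H3)} for
the pair $(\beta_N,\beta^+_N)$.
\end{theorem}

By (H1), some state of $X_{\ms F}$ is not absorbing. It is either
transient or shares its recurrent class with another state, so that
$\mf q<\mf p$. The recursion therefore stops, and the three theorems
combine into the result described in the introduction.

\begin{corollary}
Under Assumption \ref{hyp}, start from the partition of Theorem
\ref{t-first} and repeat the construction of Theorem \ref{t-rec} until a
single valley is left. This takes finitely many steps. The partitions
with at least two valleys obtained in this way have natural time-scales
$\alpha_N=\theta^0_N\ll\theta^1_N\ll\theta^2_N\ll\cdots$, where
$\theta^j_N$, $j\ge 1$, belongs to the $j$-th partition. That partition
satisfies {\rm (H0)--(H3)} for $(\theta^{j-1}_N,\theta^j_N)$, and hence
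the conclusions of Theorem \ref{t-conv} in the time-scale $\theta^j_N$.
\end{corollary}

\section{Occupation times and capacities}
\label{sec-occ}

In this section the chain is fixed, and we drop the index $N$.

\begin{asser}
\label{harm}
If $F\subset E$ is non-empty and $Lh=0$ on $E\setminus F$, then
\begin{equation*}
(Lh)(\eta)\;=\;\sum_{\xi\in F\setminus\{\eta\}}R^F(\eta,\xi)\,
[h(\xi)-h(\eta)]\;,\qquad \eta\in F\;.
\end{equation*}
\end{asser}

\begin{proof}
By optional stopping, $h(\zeta)=\bb E_\zeta[h(\eta_{H_F})]$ for all
$\zeta\in E$. Conditioning on the first jump, we get
$(Lh)(\eta)=\lambda(\eta)\,\bb E_\eta[h(\eta_{H^+_F})-h(\eta)]$, which
is the claim.
\end{proof}

For $B\subset F$, let $h^F_B(\zeta)=\bb P_\zeta[\eta_{H_F}\in B]$. This
function takes values in $[0,1]$, agrees on $F$ with the indicator of
$B$, and satisfies $Lh^F_B=0$ outside $F$.

Below, $T$ is a stopping time of finite mean. The filtration may be
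enlarged by a random variable independent of the chain. Given $T$ and a
starting point $\zeta\in E$, set
\begin{equation*}
\ell(\eta)\;=\;\ell_{\zeta,T}(\eta)\;=\;\frac1{\mu(\eta)}\,
\bb E_\zeta\Big[\int_0^T\mb 1\{\eta_v=\eta\}\,dv\Big]\;.
\end{equation*}

\begin{lemma}
\label{dynkin}
Let $F$ be the disjoint union of two non-empty sets $A$ and $B$, and let
$h=h^F_B$. Then
\begin{equation}
\label{balance}
c^F(A,B)\;=\;c^F(B,A)\;,
\end{equation}
and, for all $\zeta$ and $T$,
\begin{equation}
\label{main}
\bb E_\zeta[h(\eta_T)]-h(\zeta)\;=\;\sum_{\eta\in A}\sum_{\xi\in B}
\big\{\ell(\eta)\,c^F(\eta,\xi)-\ell(\xi)\,c^F(\xi,\eta)\big\}\;.
\end{equation}
\end{lemma}

\begin{proof}
By Assertion \ref{harm}, every $g:E\to\bb R$ satisfies
\begin{equation*}
\sum_{\eta\in E}\mu(\eta)\,g(\eta)\,(Lh)(\eta)\;=\;
\sum_{\eta\in A}\sum_{\xi\in B}
\big\{g(\eta)\,c^F(\eta,\xi)-g(\xi)\,c^F(\xi,\eta)\big\}\;.
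\end{equation*}
For $g=1$ the left-hand side vanishes, because $\mu$ is stationary. For
$g=\ell$ it equals $\bb E_\zeta[\int_0^T(Lh)(\eta_v)\,dv]$, which is
$\bb E_\zeta[h(\eta_T)]-h(\zeta)$ by Dynkin's formula.
\end{proof}

We first apply this lemma to a set with two points. Put
$d(\eta,\xi)=1/\Cap(\eta,\xi)$ for $\eta\ne\xi$, and $d(\eta,\eta)=0$.

\begin{lemma}
\label{metric}
For all $\eta,\xi\in E$,
\begin{equation*}
d(\eta,\xi)\;=\;\max_{\zeta,T}\,
|\ell_{\zeta,T}(\eta)-\ell_{\zeta,T}(\xi)|\;.
\end{equation*}
In particular, $d$ is a distance on $E$.
\end{lemma}

\begin{proof}
Let $\eta\ne\xi$, and take $A=\{\eta\}$, $B=\{\xi\}$. By \eqref{capflow}
and \eqref{balance}, both $c^F(\eta,\xi)$ and $c^F(\xi,\eta)$ equal
$\Cap(\eta,\xi)$. Thus \eqref{main} reads
\begin{equation*}
\bb E_\zeta[h(\eta_T)]-h(\zeta)\;=\;\Cap(\eta,\xi)\,
\{\ell(\eta)-\ell(\xi)\}\;.
\end{equation*}
The left-hand side lies in $[-1,1]$, and it equals $1$ when
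$\zeta=\eta$ and $T=H_\xi$.
\end{proof}

We now apply Lemma \ref{dynkin} to the union of the valleys of a
partition with $\mf n\ge2$. Write $h_y=h^{\ms E}_{\ms E_y}$ and, with
diameters measured by $d$,
\begin{equation*}
\tau_x\;=\;\bb E_\zeta\Big[\int_0^T\mb 1\{\eta_v\in\ms E_x\}\,dv\Big]\;,
\qquad D\;=\;\max_{x\in S}\;\mu(\ms E_x)\,\diam(\ms E_x)\;.
\end{equation*}

\begin{lemma}
\label{coarse}
For all $y\in S$, $\zeta$ and $T$,
\begin{equation}
\label{reduced}
\bb E_\zeta[h_y(\eta_T)]-h_y(\zeta)\;=\;\sum_{x\ne y}
\big\{\tau_x\,r^{\ms E}(x,y)-\tau_y\,r^{\ms E}(y,x)\big\}
\;+\;\varepsilon\;,
\end{equation}
where $|\varepsilon|\le D\sum_{x\ne y}\{r^{\ms E}(x,y)+r^{\ms E}(y,x)\}$.
\end{lemma}

\begin{proof}
The $\mu$-average of $\ell$ over $\ms E_x$ is $\tau_x/\mu(\ms E_x)$. By
Lemma \ref{metric}, therefore,
$|\mu(\ms E_x)\,\ell(\eta)-\tau_x|\le D$ for all $\eta\in\ms E_x$. It
follows that, for all $x\ne z\in S$,
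\begin{equation*}
\Big|\sum_{\eta\in\ms E_x}\ell(\eta)\,c^{\ms E}(\eta,\ms E_z)
-\tau_x\,r^{\ms E}(x,z)\Big|\;\le\;D\,r^{\ms E}(x,z)\;.
\end{equation*}
Insert these bounds in \eqref{main} with $A=\breve{\ms E}_y$ and
$B=\ms E_y$.
\end{proof}

For a sequence of chains, (H2) says exactly that $D=O(\alpha_N)$. Hence,
under (H1) and (H2), the error in \eqref{reduced} satisfies
\begin{equation}
\label{error}
\varepsilon\;=\;O(\alpha_N/\theta_N)\;=\;o(1)\;,
\quad\text{uniformly in $\zeta$ and $T$}\;.
\end{equation}

\section{Existence of the limits}
\label{sec-lim}

Assumption \ref{hyp} enters the proofs only through the next lemma.

\begin{lemma}
\label{limits}
Under Assumption \ref{hyp}:
\begin{itemize}
\item[(a)] $\mu_N(\eta)/\mu_N(A)$ converges whenever
$\eta\in A\subset E$;
\item[(b)] every partition with at least two valleys satisfies
{\rm (H1)} in its natural time-scale.
\end{itemize}
\end{lemma}

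\begin{proof}
For $k\in\bb Z$, let $\mf K_k$ consist of the zero sequence and of all
quotients $P/Q$, where $P$ and $Q$ are non-zero homogeneous polynomials
in the rates $R_N(b)$, $b\in\bb B$, with non-negative coefficients and
$\deg P-\deg Q=k$. Each $\mf K_k$ is closed under addition. The indices
add under multiplication and subtract under division by a non-zero
element. Moreover, every $P/Q\in\mf K_0$ converges in $[0,\infty]$.
Indeed, if $M$ is a term of $P$, then $Q/M$ is a finite sum of sequences
which converge in $[0,\infty]$ by Assumption \ref{hyp}. So each $M/Q$
converges in $[0,\infty]$, and so does their sum.

We claim that $R^F_N(\eta,\xi)\in\mf K_1$ for all $F$ and all
$\eta\ne\xi\in F$. This is clear for $F=E$. Let $\zeta\in F$,
$F'=F\setminus\{\zeta\}$, $\eta\ne\xi\in F'$ and $h=h^{F'}_{\xi}$. Use
Assertion \ref{harm} to compute $(L_Nh)(\eta)$ once with $F'$ and once
with $F$, and to write the equation $(L_Nh)(\zeta)=0$ with $F$. This
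gives
\begin{equation*}
R^{F'}_N(\eta,\xi)\;=\;R^F_N(\eta,\xi)+R^F_N(\eta,\zeta)\,h(\zeta)\;,
\qquad
h(\zeta)\;=\;\frac{R^F_N(\zeta,\xi)}
{\sum_{\zeta'\in F'}R^F_N(\zeta,\zeta')}\;,
\end{equation*}
where the denominator is positive by irreducibility. The claim thus
passes from $F$ to $F'$, and follows by induction.

By \eqref{balance} for $F=\{\eta,\xi\}$,
$\mu_N(\xi)/\mu_N(\eta)=R^F_N(\eta,\xi)/R^F_N(\xi,\eta)\in\mf K_0$.
Summing over $\xi\in A$ and inverting, we find that
$\mu_N(\eta)/\mu_N(A)\in\mf K_0$, which proves (a). Consequently,
$r^{\ms E}_N(x,y)$ and $1/\theta_N$ belong to $\mf K_1$, and the
sequences $\theta_N\,r^{\ms E}_N(x,y)$ belong to $\mf K_0$. They
converge, and by \eqref{scale} their sum is $1$. This proves (b).
\end{proof}

\section{Proof of Theorem \ref{t-conv}}
\label{sec-conv}

The chain starts from $\eta\in\ms E_x$, and we abbreviate
$H=H_{\breve{\ms E}_x}$.

\smallskip\noindent{\bf 1. The exit law.} Fix $s>0$, and let $\mf e$ be
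an exponential time of rate $s/\theta_N$, independent of the chain. For
every $t>0$,
\begin{equation*}
\bb P_\eta[\eta^N_{\mf e}\in\Delta]\;\le\;e^{-st}+s\,\bb E_\eta\Big[
\int_0^t\mb 1\{\eta^N(v\theta_N)\in\Delta\}\,dv\Big]\;,
\end{equation*}
so that $\bb P_\eta[\eta^N_{\mf e}\in\Delta]\to0$ by (H3).

Take $T=H\wedge\mf e$. Then $\tau_y=0$ for $y\ne x$, and
$u_N:=\tau_x/\theta_N$ is at most $1/s$. For $y\ne x$ we have
$h_y(\eta)=0$ and, unless $\eta^N_{\mf e}\in\Delta$, $h_y(\eta^N_T)$ is
the indicator of $\{H\le\mf e,\ \eta^N_H\in\ms E_y\}$. By
\eqref{reduced}, \eqref{error} and (H1),
\begin{equation*}
\bb P_\eta[H\le\mf e\,,\,\eta^N_H\in\ms E_y]\;=\;
u_N\,r_{\ms E}(x,y)+o(1)\;.
\end{equation*}
On the other hand, the density of $\mf e$ at $v$ is
$(s/\theta_N)\,\bb P[\mf e>v]$, whence
\begin{equation*}
\bb P_\eta[\mf e<H]\;=\;
\bb P_\eta[\mf e<H\,,\,\eta^N_{\mf e}\in\ms E_x]+o(1)
\;=\;s\,u_N+o(1)\;.
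\end{equation*}
These probabilities add up to $1$. Hence
$u_N\to1/(s+\lambda_{\ms E}(x))$. Integrating out $\mf e$, we conclude
that
\begin{equation}
\label{laplace}
\lim_{N\to\infty}\bb E_\eta\big[e^{-sH/\theta_N}\,
\mb 1\{\eta^N_H\in\ms E_y\}\big]\;=\;
\frac{r_{\ms E}(x,y)}{s+\lambda_{\ms E}(x)}\;,\qquad s>0\;,\ y\ne x\;.
\end{equation}
If $\lambda_{\ms E}(x)>0$, the continuity theorem for Laplace transforms
shows that $H/\theta_N$ and the label of $\eta^N_H$ converge jointly in
law to the time and the target of the first jump of $X_{\ms E}$. If
$\lambda_{\ms E}(x)=0$, summing \eqref{laplace} over $y$ shows that
$H/\theta_N\to\infty$ in probability. This proves (b).

\smallskip\noindent{\bf 2. The trajectories.} Let $V_N(v)$ be the label
of the last valley visited up to time $v\theta_N$. Denote its jump times
by $\sigma_1<\sigma_2<\cdots$ and its successive values by
$Y_0=x,Y_1,\dots$. We use the same symbols for $X_{\ms E}$, whose jump
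times are infinite after absorption.

Fix $k\ge0$ and a word $(x_0=x,x_1,\dots,x_k)$ with
$r_{\ms E}(x_{i-1},x_i)>0$ for $1\le i\le k$. The limits found in Step 1
depend on the starting point only through its valley, and they are
uniform because $E$ is finite. By the strong Markov property at the
times $\sigma_i\theta_N$, the joint law of the first $k+1$ holding times
of $V_N$, restricted to the event $\{Y_i=x_i,\ i\le k\}$, converges
weakly on $[0,\infty]^{k+1}$ to its counterpart for $X_{\ms E}$. The
same is then true of the partial sums $(\sigma_1,\dots,\sigma_{k+1})$.

Let $U$ be an open subset of $D([0,t],S)$. Let $O$ be the set of vectors
$0<s_1<\dots<s_k<t<s_{k+1}\le\infty$ for which the path that follows the
word, jumping at $s_1,\dots,s_k$, belongs to $U$. This path depends
continuously on its jump times, so $O$ is open in $[0,\infty]^{k+1}$. As
the word varies, the events
\begin{equation*}
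\{Y_i=x_i,\ i\le k\}\cap\{(\sigma_1,\dots,\sigma_{k+1})\in O\}
\end{equation*}
are disjoint and force the trajectory to lie in $U$. For the limiting
chain they exhaust $\{X_{\ms E}\in U\}$ up to a null set. The
portmanteau theorem for each word and Fatou's lemma for the sum give
\begin{equation*}
\liminf_{N\to\infty}\,\bb P_\eta[V_N\in U]\;\ge\;
\bb P[X_{\ms E}\in U]\;.
\end{equation*}
Thus $V_N$ converges to $X_{\ms E}$ in the Skorohod topology.

The label of the trace takes the same successive values, with jump times
$A_N(\sigma_i)$, where
$A_N(v)=\int_0^v\mb 1\{\eta^N(u\theta_N)\in\ms E\}\,du$. For all $v>0$,
\begin{equation*}
0\;\le\;\sigma_i\wedge v-A_N(\sigma_i)\wedge v\;\le\;v-A_N(v)\;,
\end{equation*}
and the right-hand side vanishes in probability by (H3). The weak limits
above are therefore unchanged, and the same argument applies.

Finally, for $N>\max\{m,\mf n\}$ the paths
$\Psi_N(\eta^N(\,\cdot\,\theta_N))$ and $V_N$ have the same image under
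$\mf R_m$. The map $\mf R_m$ is continuous on $D([0,t],S)$, since it
commutes with time changes and two close $S$-valued paths differ only by
a small time change. This gives the convergence in the soft topology and
completes the proof of (a).

\smallskip\noindent{\bf 3. The visits inside a valley.} Let
$\xi\in\ms E_x$ and $T=H\wedge H_\xi$. Then $\ell$ vanishes at $\xi$ and
on $\breve{\ms E}_x$. By Lemma \ref{metric},
$\ell\le\diam(\ms E_x)$ on $\ms E_x$. Identity \eqref{main} with
$A=\ms E_x$, $B=\breve{\ms E}_x$ yields
\begin{equation*}
\bb P_\eta[H<H_\xi]\;\le\;\diam(\ms E_x)\,\mu_N(\ms E_x)
\sum_{y\ne x}r^{\ms E}_N(x,y)\;=\;O(\alpha_N/\theta_N)\;,
\end{equation*}
which proves (c). \qed

\section{Proof of Theorems \ref{t-first} and \ref{t-rec}}
\label{sec-rec}

We begin with Theorem \ref{t-rec}, and write $\ms F=\cup_x\ms F_x$. The
new partition satisfies (H1) by Lemma \ref{limits}(b). Steps 1--4
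establish the other claims. In Steps 1--3, $G_a$ is an arbitrary
recurrent class of $X_{\ms F}$. An \emph{edge} is a pair $(x,y)$ of
distinct states of $G_a$ with $r_{\ms F}(x,y)>0$. Any state of $G_a$ can
be reached from any other along edges.

\smallskip\noindent{\bf 1. The measures, condition (H0).} For an edge
$(x,y)$, identity \eqref{balance} gives
\begin{equation*}
\mu_N(\ms F_x)\,r^{\ms F}_N(x,y)\;\le\;
c^{\ms F}_N(\ms F\setminus\ms F_y,\ms F_y)\;=\;
\mu_N(\ms F_y)\sum_{z\ne y}r^{\ms F}_N(y,z)\;.
\end{equation*}
Multiplying by $\beta_N$, we obtain
$\mu_N(\ms F_x)=O(\mu_N(\ms F_y))$. Hence the measures
$\mu_N(\ms F_x)$, $x\in G_a$, are all of the order of $\mu_N(\ms G_a)$.
By (H0) for the old partition, so are the weights $\mu_N(\eta)$,
$\eta\in\ms G_a$. The limit of $\mu_N(\eta)/\mu_N(\ms G_a)$, which
exists by Lemma \ref{limits}(a), is thus positive.

\smallskip\noindent{\bf 2. The separation of time-scales.} By its
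definition, the capacity increases with its second argument. As
$\breve{\ms G}_a\subset\ms F\setminus\ms G_a$, \eqref{capflow} gives
\begin{equation*}
\beta_N\,\frac{\Cap_N(\ms G_a,\breve{\ms G}_a)}{\mu_N(\ms G_a)}\;\le\;
\beta_N\,\frac{c^{\ms F}_N(\ms G_a,\ms F\setminus\ms G_a)}
{\mu_N(\ms G_a)}\;\le\;
\sum_{x\in G_a}\sum_{y\notin G_a}\beta_N\,r^{\ms F}_N(x,y)\;.
\end{equation*}
The last sum tends to $0$ because $X_{\ms F}$ cannot leave $G_a$.
Summing over $a$, we get $\beta_N\ll\beta^+_N$.

\smallskip\noindent{\bf 3. The diameters, condition (H2).} Put
$\delta_N=\beta_N/\mu_N(\ms G_a)$. We must show that $\ms G_a$ has
diameter $O(\delta_N)$ for the distance $d$. By Step 1 and (H2) for the
old partition, each $\ms F_x$, $x\in G_a$, has diameter $O(\delta_N)$.
If $(x,y)$ is an edge, \eqref{capflow} provides, for each $N$, points
$\eta\in\ms F_x$ and $\xi\in\ms F_y$ such that
\begin{equation*}
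\Cap_N(\eta,\xi)\;\ge\;c^{\ms F}_N(\eta,\xi)\;\ge\;
|E|^{-2}\,\mu_N(\ms F_x)\,r^{\ms F}_N(x,y)\;.
\end{equation*}
For these points, $d(\eta,\xi)=O(\delta_N)$. Any two points of $\ms G_a$
are thus joined by at most $2\mf p$ steps of length $O(\delta_N)$, and
the triangle inequality concludes.

\smallskip\noindent{\bf 4. The time outside the valleys, condition
(H3).} Fix $t>0$ and starting points $\zeta_N\in E$, and let
$T=t\beta^+_N$. We have to prove that the expected fraction of $[0,T]$
spent in $\Delta_{\ms G}$ tends to $0$. Cover $[0,T]$ by
$\lceil T/\beta_N\rceil$ intervals of length $\beta_N$. By the Markov
property, as soon as $T\ge\beta_N$ the expected fraction spent in
$\Delta_{\ms F}$ is at most
\begin{equation*}
2\max_{\eta\in E}\,\bb E_\eta\Big[\int_0^1
\mb 1\{\eta^N(v\beta_N)\in\Delta_{\ms F}\}\,dv\Big]\;.
\end{equation*}
This vanishes in the limit by (H3) for the old partition.

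Let $\pi_N(x)=\tau_x/T$ be the expected fraction spent in $\ms F_x$.
Write \eqref{reduced} for the old partition and multiply it by
$\beta_N/T$. Since $0\le h_y\le1$, and in view of \eqref{error},
\begin{equation*}
\sum_{x\ne y}\big\{\pi_N(x)\,\beta_N\,r^{\ms F}_N(x,y)
-\pi_N(y)\,\beta_N\,r^{\ms F}_N(y,x)\big\}\;=\;O(\beta_N/\beta^+_N)
\end{equation*}
for all $y$. By Step 2, every limit point of $\pi_N$ in $[0,1]^{\mf p}$
is an invariant measure of $X_{\ms F}$. Such a measure gives no mass to
transient states. Hence $\pi_N(G_*)\to0$, and Theorem \ref{t-rec} is
proved. \qed

\smallskip\noindent{\bf 5. The first level.} Take for the sets $\ms F_x$
all the singletons of $E$, with $\Delta_{\ms F}=\varnothing$. The mean
rates of this partition are the rates $R_N(\eta,\xi)$ themselves. Its
natural time-scale is therefore $\alpha_N$, and $X_{\ms F}=X_R$. For the
pair $(\beta^-_N,\beta_N)=(\alpha_N/N,\alpha_N)$, condition (H1) holds
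by Lemma \ref{limits}(b), while (H0), (H2) and (H3) are trivial. Theorem
\ref{t-rec}, applied to this partition, is Theorem \ref{t-first}. \qed

\begin{thebibliography}{99}

\bibitem{agp} D. Alberici, D. Gabrielli, G. Pallotta: The invariant
measure of multiscale Markov chains via fast arborescence factorization.
arXiv:2606.31596 (2026).

\bibitem{af} D. Aldous, J. A. Fill: {\sl Reversible Markov chains and
random walks on graphs}. Unfinished monograph (2002).

\bibitem{bl2} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{bl4} J. Beltr\'an, C. Landim: Metastability of reversible
finite state Markov processes. Stoch. Proc. Appl. {\bf 121}, 1633--1677
(2011).

\bibitem{bl7} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains II, the nonreversible case. J. Stat. Phys.
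{\bf 149}, 598--618 (2012).

\bibitem{bgl} L. Bertini, D. Gabrielli, C. Landim: Metastable
$\Gamma$-expansion of finite state Markov chains level two large
deviations rate functions. Ann. Appl. Probab. {\bf 34}, 3820--3869
(2024).

\bibitem{blr} V. Betz, S. Le Roux: Multi-scale metastable dynamics and
the asymptotic stationary distribution of perturbed Markov chains.
Stoch. Proc. Appl. {\bf 126}, 3499--3526 (2016).

\bibitem{fk} M. Freidlin, L. Koralov: Metastable distributions of Markov
chains with rare transitions. J. Stat. Phys. {\bf 167} (2017).
arXiv:1607.07866.

\bibitem{fw} M. I. Freidlin, A. D. Wentzell: {\sl Random perturbations
of dynamical systems}. Second edition, Springer, New York, 1998.

\bibitem{gl14} A. Gaudilli\`ere, C. Landim: A Dirichlet principle for
non reversible Markov chains and some recurrence theorems. Probab.
Theory Related Fields {\bf 158}, 55--89 (2014).

\bibitem{l-soft} C. Landim: A topology for limits of Markov chains.
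Stoch. Proc. Appl. {\bf 125} (2015). arXiv:1310.3646.

\bibitem{lms} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. arXiv:2102.00998 (2021).

\bibitem{lx} C. Landim, T. Xu: Metastability of finite state Markov
chains: a recursive procedure to identify slow variables for model
reduction. ALEA, Lat. Am. J. Probab. Math. Stat. {\bf 13}, 725--751
(2016). Statements are numbered as in arXiv:1512.06597.

\bibitem{lw95} L. Lov\'asz, P. Winkler: Mixing of random walks and other
diffusions on a graph. In {\sl Surveys in combinatorics, 1995},
Cambridge University Press, 1995.

\bibitem{os96} E. Olivieri, E. Scoppola: Markov chains with
exponentially small transition probabilities: first exit problem from a
general domain. II. The general case. J. Stat. Phys. {\bf 84}, 987--1041
(1996).

\bibitem{p77} J. W. Pitman: Occupation measures for Markov chains. Adv.
Appl. Probab. {\bf 9}, 69--86 (1977).

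\bibitem{s93} E. Scoppola: Renormalization group for Markov chains and
application to metastability. J. Stat. Phys. {\bf 73}, 83--121 (1993).

\end{thebibliography}

\end{document}
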